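\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On algebraic generalized power series: several variables and dimension bounds}
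\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of characteristic $p$. Kedlaya showed that a generalized power series in one variable is algebraic over $K(t)$ exactly when it is automatic in a semilinear sense. We prove the same in any number of variables and for any ordering of the exponents. Over a finite field, this establishes a conjecture of Kedlaya from 2006. In one variable we also make the theorem quantitative: a nonconstant algebraic series of degree $d$ and height $h$ has a semilinear representation of dimension at most $4d^2h$. This order of growth, which exceeds that of Bridy's bound for ordinary power series by a factor of $d$, is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$. By a theorem of Christol \cite{christol, ckmr}, a power series over a finite subfield of $K$ is an algebraic function if and only if a finite automaton can compute its coefficients from the base-$p$ digits of the exponents. This theorem has been extended in two directions. In the first, Salon \cite{salon}, Denef--Lipshitz \cite{denef-lipshitz}, Sharif--Woodcock \cite{sharif-woodcock} and Harase \cite{harase} treated power series in several variables. Over an infinite field, the finite set of states is replaced by a finite-dimensional vector space with semilinear operators. (See \cite{duan-wang} for a recent extension to other complete rings.)

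The second direction allows rational exponents. This is needed to reach all algebraic functions, as Abhyankar's root $t^{-1/p}+t^{-1/p^2}+\cdots$ of $x^p-x=t^{-1}$ shows \cite{abhyankar}. Kedlaya described the algebraic closures of $K(t)$ and $K((t))$ inside the field $K((t^{\QQ}))$ of \emph{generalized power series}, first for $K=\overline{\FF}_p$ \cite{k01,k06} and then in general \cite[Theorems~10.4 and~10.6]{k17}. He left two problems open. One is to extend the description to several variables, as conjectured over finite fields in \cite[\S 8.2]{k06}. The other, raised in \cite[\S 14]{k17}, is to bound the dimension of the vector spaces involved by a polynomial in the geometric invariants of the series. In this paper we solve both.

For the first problem, we fix any total group order on $\QQ^n$ and work with series in $t_1,\dots,t_n$ whose support is well-ordered. To such a series $x$ we attach two $K$-vector spaces: a space $A(x)$ which processes the digits before the radix point, and a space $W(x)$ which processes those after it. We show that \emph{$x$ is algebraic over $K(t_1,\dots,t_n)$ if and only if $A(x)$ and $W(x)$ are finite-dimensional} (Theorem~\ref{T:main}). Kedlaya's conjecture follows (Corollary~\ref{C:conjecture}). For archimedean orders we also describe the algebraic closure of $\Frac k\llbracket t_1,\dots,t_n\rrbracket$, where $k$ may be imperfect (Theorem~\ref{T:local}). Earlier work on algebraic series in several variables with rational exponents, such as \cite{saavedra, aroca-rond, adr}, constrains their supports but does not characterize them.

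For the second problem, let $n=1$ and let $x$ be algebraic of degree $d$, height $h$ and genus $g$. For ordinary power series, Bridy \cite{bridy} gave a dimension bound which is linear in $h+d+g$, hence of order $dh$; see \cite{abc} for ordinary power series in several variables. For generalized power series, the effective results we know of concern the denominators and the order type of the support \cite{lisinski}, not these dimensions. We prove (Theorem~\ref{T:bounds}) that
\[
\dim W(x)\le w\le g+\tfrac{3d-1}{2},\qquad \dim A(x)\le e(h+g+2d-1)+d(w-1).
\]
Here $e\le d$ is the degree of $x$ over $K((t))$, and $w-e$ is the genus of the Katz--Gabber curve of the local extension. The bound $w$ is attained (Proposition~\ref{P:sharp W}). The bound for $A(x)$ is attained up to an additive $3d^2$ by series of arbitrarily large height and genus (Theorem~\ref{T:sharp A}). Thus the correct order of growth is $d^2h$, and no bound linear in $h+d+g$ can hold.

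As in \cite{k01,k17}, we build algebraic series from Artin--Schreier equations, and we split a series into factors with integral and with bounded exponents. The obstacle in several variables is that solving such an equation requires truncating a series, possibly along an irrational hyperplane. We arrange that only Puiseux series ever need to be truncated (\S\ref{sec:iterated}), and for these we use Dickson's lemma (\S\ref{sec:grids}). The proof does not use the one-variable theorem. The upper bounds combine the method of Speyer \cite{speyer} and Bridy with the Katz--Gabber theorem, and the lower bound for $A(x)$ comes from the $p$-rank of an auxiliary curve.

Two limitations should be noted. For $n\ge 2$ we prove no dimension bound; any such bound must depend on the order (Example~\ref{exa:no uniform}). Also, the criterion of Theorem~\ref{T:local} fails for nonarchimedean orders (Remark~\ref{R:nonarch}).

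\section{Automatic series in several variables}

We begin by defining automaticity in a way that makes sense for arbitrary rational exponents.

\begin{hypothesis}
Fix $n\geq 1$ and a total order on $\QQ^n$ compatible with addition; for $n=1$ we take the usual order. Put $t^\gamma=t_1^{\gamma_1}\cdots t_n^{\gamma_n}$. Let $H$ be the field of series $x=\sum_{\gamma\in\QQ^n}x_\gamma t^\gamma$ over $K$ with well-ordered support, and let $v(x)$ be the least element of the support. The field $H$ is algebraically closed \cite{maclane}. It contains
\[
E=K(t_1,\dots,t_n)\ \subset\ F=\{x\in H:\ x\text{ is supported on }\ZZ^n\}.
\]
Put $I=(\QQ\cap[0,1))^n$ and $\Sigma=\{0,\dots,p-1\}^n$, and let $H_I$ be the set of series supported on $I$. We write $x_{<\gamma}=\sum_{\gamma'<\gamma}x_{\gamma'}t^{\gamma'}$ for a truncation and $x\odot y=\sum x_\gamma y_\gamma t^\gamma$ for the Hadamard product. Spans and dimensions are over $K$ unless otherwise stated. For subspaces $B,B'\subseteq H$, we write $BB'$ for the span of the products.
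\end{hypothesis}

\begin{defn}
For $x\in H$, $\gamma\in\QQ^n$ and $m\in\ZZ^n$, put
\[
\col_\gamma(x)=\sum_{m'\in\ZZ^n}x_{m'+\gamma}t^{m'}\in F,\qquad
\row_m(x)=\sum_{\phi\in I}x_{m+\phi}t^\phi\in H_I.
\]
The map $\col_\gamma$ is $F$-linear. The \emph{columns} of $x$ are the $\col_\phi(x)$ with $\phi\in I$, and the \emph{rows} of $x$ are the $\row_m(x)$. They are the columns and rows of the matrix $(x_{m+\phi})$.
\end{defn}

\begin{lemma}\label{L:rank}
Let $x\in H$.
\begin{enumerate}
\item[(a)] If $x=\sum_{j=1}^N a_jz_j$ with $a_j\in F$ and $z_j\in H_I$, then the columns of $x$ lie in the span of the $a_j$ and the rows lie in the span of the $z_j$. If the $z_j$ are linearly independent, then the $a_j$ lie in the span of the columns; the same holds with the roles reversed.
\item[(b)] If the columns or the rows of $x$ span a finite-dimensional space, then $x$ has an expression as in (a) in which the $a_j$ and the $z_j$ are bases of the two spans.
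\item[(c)] For any field $B$ with $E\subseteq B\subseteq F$, the space $BH_I$ is a ring.
\end{enumerate}
\end{lemma}
\begin{proof}
The expression in (a) says that $x_{m+\phi}=\sum_j a_{j,m}z_{j,\phi}$, so (a) is linear algebra. For (b), suppose that $a_1,\dots,a_N$ is a basis of the span of the columns, and define $z_{j,\phi}$ by the same formula. We can choose $m_1,\dots,m_N$ with $\det(a_{j,m_i})\ne0$. Then each $z_j$ is a linear combination of the $\row_{m_i}(x)$, and in particular belongs to $H_I$. The case of rows is symmetric. For (c), a product of two elements of $H_I$ is supported on $[0,2)^n$, so lies in $\sum_{m\in\{0,1\}^n}t^mH_I$.
\end{proof}

\begin{defn}\label{D:automatic}
For $r\in\Sigma$, define semilinear operators $S_r$ on $F$ and $D_r$ on $H_I$ by
\[
(S_ra)_m=a_{pm+r}^{1/p},\qquad (D_rz)_\phi=z_{(\phi+r)/p}^{\,p}.
\]
They satisfy
\begin{equation}\label{eq:SD}
a=\sum_{r\in\Sigma}t^r(S_ra)^p,\qquad S_r(ab^p)=S_r(a)\,b,\qquad z^p=\sum_{r\in\Sigma}t^rD_rz .
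\end{equation}
A subset is \emph{$S$-stable} (resp.\ \emph{$D$-stable}) if it is preserved by all $S_r$ (resp.\ all $D_r$). For $x\in H$, put
\begin{align*}
A(x)&=\text{the span of the columns of } x,\ x^{1/p},\ x^{1/p^2},\ \dots,\\
W(x)&=\text{the span of the rows of } x,\ x^{p},\ x^{p^2},\ \dots.
\end{align*}
We have $S_r\col_\phi(x)=\col_{(\phi+r)/p}(x^{1/p})$ and $D_r\row_m(x)=\row_{pm+r}(x^p)$. Hence $A(x)$ is the least $S$-stable subspace containing the columns of $x$, and $W(x)$ is the least $D$-stable subspace containing the rows. We say that $x$ is \emph{automatic} if $A(x)$ and $W(x)$ are finite-dimensional.
\end{defn}

\begin{remark}
By Lemma~\ref{L:rank}, $x$ is automatic if and only if $x=\sum_j a_jz_j$, where the $a_j$ lie in a finite-dimensional $S$-stable space and the $z_j$ lie in a finite-dimensional $D$-stable space. The smallest possible such spaces are $A(x)$ and $W(x)$. For $m=\sum_{i=0}^{k-1}r_ip^i$ and $\phi=\sum_{i=1}^{l}r'_ip^{-i}$ with $r_i,r_i'\in\Sigma$, we then have
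\begin{equation}\label{eq:digits}
x_{m+\phi}=\sum_j\bigl((S_{r_{k-1}}\cdots S_{r_0}a_j)_0\bigr)^{p^k}\bigl((D_{r'_l}\cdots D_{r'_1}z_j)_0\bigr)^{1/p^l}.
\end{equation}
For $n=1$, this is the form of automaticity described in \cite[Remark~6.6(f)]{k17}. Taking it as the definition spares us the affine change of exponents used there to define quasi-automatic series.
\end{remark}

\section{Algebraicity of automatic series}

We next collect the formal consequences of \eqref{eq:SD}.

\begin{lemma}\label{L:frobenius}
Let $M\subset H$ be a finite-dimensional $E$-subspace and put $M^p=\{y^p:y\in M\}$. If $M\subseteq EM^p$, then $M^p\subseteq M$. If $M^p\subseteq M$, then every element of $M$ is algebraic over $E$.
\end{lemma}
\begin{proof}
The $p$-th powers of an $E$-basis of $M$ span $EM^p$ over $E$, so $M\subseteq EM^p$ forces equality. If $M^p\subseteq M$ and $y\in M$, then $y,y^p,y^{p^2},\dots$ are linearly dependent over $E$.
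\end{proof}

The following is the classical argument of \cite{ckmr, denef-lipshitz, sharif-woodcock, harase}, which applies to $F$ without change.

\begin{lemma}\label{L:ore}
Let $a\in F$.
\begin{enumerate}
\item[(a)] If $a$ is algebraic over an $S$-stable field $F'$ with $E\subseteq F'\subseteq F$, then $S_ra\in F'(a)$ for all $r$.
\item[(b)] The series $a$ is algebraic over $E$ if and only if $A(a)$ is finite-dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), there is a relation $\sum_{i=i_0}^Nc_ia^{p^i}=0$ with $c_i\in F'$ and $c_{i_0}\neq0$. If $i_0>0$, we can lower $i_0$ by applying an $S_r$ with $S_rc_{i_0}\ne0$. So we may take $i_0=0$, and then $S_ra=-\sum_{i\geq1}S_r(c_i/c_0)a^{p^{i-1}}$.

For (b), note that $E$ is $S$-stable, because $S_r(c/c')=S_r(c\,c'^{\,p-1})/c'$. If $a$ is algebraic over $E$, take a relation as above with $i_0=0$ and polynomial coefficients. Then $b=a/c_0$ satisfies $b=\sum_{i=1}^N c_i'b^{p^i}$ for some polynomials $c_i'$. Let $\beta$ bound the total degrees of $c_0$ and the $c_i'$. The sums $\sum_{i=0}^Nq_ib^{p^i}$, with $q_i$ polynomials of degree at most $\beta$, form a finite-dimensional space containing $a$. It is $S$-stable because $S_r$ takes such a sum to $\sum_{i\ge1}S_r(q_0c_i'+q_i)b^{p^{i-1}}$. Conversely, if $A(a)$ is finite-dimensional, apply Lemma~\ref{L:frobenius} to $EA(a)$.
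\end{proof}

\begin{defn}
Let $\calA$ be the algebraic closure of $E$ in $F$. It is $S$-stable by Lemma~\ref{L:ore}.
\end{defn}

\begin{lemma}\label{L:rows}
Let $x\in H$.
\begin{enumerate}
\item[(a)] If $W(x)$ is finite-dimensional, then $x$ is algebraic over the field generated by $E$ and the columns of $x$. In particular, automatic series are algebraic over $E$.
\item[(b)] If $x\in FH_I$ is algebraic over $F$, then $W(x)$ is finite-dimensional.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the elements of $W(x)$ are algebraic over $E$, by Lemma~\ref{L:frobenius} applied to $EW(x)$. Now use Lemma~\ref{L:rank}(b) and Lemma~\ref{L:ore}(b).

In (b), $F[x]$ is a finite-dimensional $F$-subspace of the ring $FH_I$. It therefore lies in $FW$ for some finite-dimensional $W\subset H_I$. By Lemma~\ref{L:rank}(a), all rows of all powers of $x$ lie in $W$.
\end{proof}

\section{Truncation of grid-based series}\label{sec:grids}

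We now introduce a subfield of $F$ in which truncation is easy to control. The terminology follows \cite{vdh}, and closely related fields appear in \cite{aroca-rond, saavedra}.

\begin{defn}
A \emph{grid} is a set $\Phi+M$, where $\Phi\subset\ZZ^n$ is finite and $M$ is the monoid generated by finitely many positive elements $u_1,\dots,u_k\in\ZZ^n$. Dickson's lemma shows that grids are well-ordered and that each element of $M$ has only finitely many expressions in terms of the $u_i$. It also shows that any $U\subseteq\Phi+M$ with $U+M\subseteq U$ has the form $\Phi'+M$ for a finite set $\Phi'\subseteq U$. Let $G\subseteq F$ be the ring of series supported on some grid.
\end{defn}

\begin{lemma}\label{L:grid field}
The ring $G$ is an $S$-stable field containing $E$, and it is henselian for $v$.
\end{lemma}
\begin{proof}
The ring $K\llbracket M\rrbracket$ of series supported on $M$ is a quotient of $K\llbracket X_1,\dots,X_k\rrbracket$ via $X_i\mapsto t^{u_i}$. It is thus a complete local ring, with maximal ideal $\{v>0\}$. The positive elements of a grid $\Phi+M$ form a set $\Phi'+M$ with $\Phi'$ finite and positive, so they lie in a larger monoid of the same type. Hence $\{a\in G:v(a)\ge0\}$ is the directed union of the rings $K\llbracket M\rrbracket$. Every nonzero element of $G$ is a monomial times a unit of this union, so $G$ is a field, and Hensel's lemma passes to the union.

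Finally, we can write $\Phi+M=\Phi''+pM$ with $\Phi''$ finite. If $a$ is supported on this set, then $S_ra$ is supported on $(\ZZ^n\cap p^{-1}(\Phi''-r))+M$.
\end{proof}

\begin{lemma}\label{L:truncation}
If $a\in\calA\cap G$ and $\gamma\in\QQ^n$, then $a_{<\gamma}\in\calA\cap G$.
\end{lemma}
\begin{proof}
Let $a$ be supported on $\Phi+M$, and put $U=\{m\in\Phi+M:m\ge\gamma\}$ and $\chi=\sum_{m\in U}t^m$. Since $U+M\subseteq U$, the span of the $t^m$ with $m\in U$ is a finitely generated $\ZZ^n$-graded module over $K[X_1,\dots,X_k]$, where $X_i$ acts by $t^{u_i}$. Its Hilbert series, reduced modulo $p$, is $\chi$. A finite graded free resolution shows that $\chi\prod_i(1-t^{u_i})$ is a Laurent polynomial, so $\chi\in E$.

Now $a-a_{<\gamma}=a\odot\chi$, and each $S_r$ commutes with $\odot$. Hence $a\odot\chi$ lies in the finite-dimensional $S$-stable space spanned by $A(a)\odot A(\chi)$. We conclude by Lemma~\ref{L:ore}(b).
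\end{proof}

\section{Algebraic closure via iterated sums}\label{sec:iterated}

In this section we solve an entire tower of Artin--Schreier equations while truncating only elements of the base field. Similar iterated sums occur, in one variable, in the work of Faverjon and Roques on Mahler equations \cite{faverjon-roques}.

\begin{defn}
Let $H^-$ be the set of series all of whose exponents are negative. For $f\in H^-$, put
\[
\Theta(f)=\sum_{k\ge1}f^{1/p^k}\in H^-.
\]
To see that this makes sense, note that any sequence of distinct pairs $(\gamma,k)$, with $\gamma$ in the support of $f$, has a subsequence along which both entries are nondecreasing. Along this subsequence $\gamma/p^k$ strictly increases. So the sum is finite in each coefficient and has well-ordered support.

The map $\Theta$ is additive, and $\Theta(f)^p-\Theta(f)=f$. For $f_1,\dots,f_l\in H^-$, define the \emph{iterated sum} $\zeta(f_1,\dots,f_l)$ to be $1$ if $l=0$, and otherwise
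\[
\zeta(f_1,\dots,f_l)=\Theta\bigl(f_1\,\zeta(f_2,\dots,f_l)\bigr)=\sum_{0<k_1<\dots<k_l}f_1^{1/p^{k_1}}\cdots f_l^{1/p^{k_l}}.
\]
\end{defn}

\begin{lemma}\label{L:theta}
If $f\in H^-$ and $A(f)$ is finite-dimensional, then the columns of $\Theta(f)$ lie in $A(f)$.
\end{lemma}
\begin{proof}
We have $\col_\phi\Theta(f)=\sum_k\col_\phi(f^{1/p^k})$. The summands lie in $A(f)$, and each exponent occurs in only finitely many of them. An element of $A(f)$ is determined by its coefficients at some fixed finite set of exponents, so all but finitely many summands vanish.
\end{proof}

\begin{prop}\label{P:structure}
Let $F_1\subseteq H$ be a perfect henselian subfield containing $K$ and all $t^\gamma$ with $\gamma\in\QQ^n$. Suppose that $f_{<0}\in F_1$ for all $f\in F_1$. Then the algebraic closure of $F_1$ in $H$ is spanned over $F_1$ by the iterated sums $\zeta(f_1,\dots,f_l)$ with $f_i\in F_1\cap H^-$.
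\end{prop}
\begin{proof}
These sums are algebraic over $F_1$ by induction on $l$. Conversely, let $L\subset H$ be a finite Galois extension of $F_1$. The value group of $F_1$ is divisible and its residue field is algebraically closed. By Ostrowski's lemma (the defect of a finite extension of a henselian field is a power of $p$), $\Gal(L/F_1)$ is a $p$-group. So $L$ is reached by a tower of Artin--Schreier extensions.

We claim that $L$ has an $F_1$-basis $x_1=1,x_2,\dots,x_N$ with
\begin{equation}\label{eq:triangular}
x_i^p-x_i=\sum_{j<i}c_{ij}x_j,\qquad c_{ij}\in F_1.
\end{equation}
Indeed, suppose that $L'$ has such a basis and that $y^p-y\in L'$ with $y\notin L'$. Then the $y^ax_j$ with $0\le a<p$, ordered first by $a$ and then by $j$, form such a basis of $L'(y)$.

We next modify the basis so that every $c_{ij}$ lies in $H^-$. We treat $i=2,\dots,N$ in turn, and for each $i$ we treat $j=i-1,\dots,1$ in turn. By Hensel's lemma there is $b\in F_1$ with $b^p-b=c_{ij}-(c_{ij})_{<0}$. Replace $x_i$ by $x_i-bx_j$. Since
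\[
(bx_j)^p-bx_j=(b^p-b)x_j+b^p(x_j^p-x_j),
\]
this preserves the form \eqref{eq:triangular} and replaces $c_{ij}$ by $(c_{ij})_{<0}$. The only other coefficients that can change are the $c_{ij'}$ with $j'<j$ and those in later equations, and these have not yet been treated.

Now argue by induction on $i$. If the $x_j$ with $j<i$ are $\FF_p$-linear combinations of iterated sums, then $c_{ij}x_j\in H^-$, and $x_i-\sum_{j<i}\Theta(c_{ij}x_j)\in\FF_p$ by \eqref{eq:triangular}. So $x_i$ is such a combination as well.
\end{proof}

\section{The main theorems}

Both of our characterizations are instances of the following statement.

\begin{prop}\label{P:relative}
Let $F_0$ be an $S$-stable henselian field with $E\subseteq F_0\subseteq F$. Suppose that $a_{<\gamma}\in F_0\cap\calA$ for all $a\in F_0$ and $\gamma\in\QQ^n$. Then $x\in H$ is algebraic over $F_0$ if and only if $W(x)$ is finite-dimensional and all columns of $x$ lie in $F_0$. In this case, $x$ is supported on $\frac1N\ZZ[p^{-1}]^n$ for some $N\geq 1$.
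\end{prop}
\begin{proof}
The condition is sufficient by Lemma~\ref{L:rows}(a). For the converse, let $F_1$ be the ring of finite sums $f=\sum_{\phi\in I}a_\phi t^\phi$ with $a_\phi\in F_0$. It is integral over $F_0$, so it is a henselian field. It is perfect because $a^{1/p}=\sum_rt^{r/p}S_ra$.

Put $B=F_0\cap\calA$, an $S$-stable field, and consider the ring $R=BH_I$. For $f\in F_1$ as above,
\[
f_{<0}=\sum_\phi(a_\phi)_{<-\phi}\,t^\phi\in F_1\cap R.
\]
Hence Proposition~\ref{P:structure} applies to $F_1$, and $F_1\cap H^-\subseteq R$.

If $y=\sum_ja_jz_j$ with $a_j\in B$ and $z_j\in H_I$, then $A(y)\subseteq\sum_jA(a_j)$, which is a finite-dimensional subspace of $B$ by Lemma~\ref{L:ore}(b). So Lemmas~\ref{L:theta} and~\ref{L:rank}(b) show that $\Theta(R\cap H^-)\subseteq R$. Consequently all iterated sums of elements of $F_1\cap H^-$ lie in $R$.

By Proposition~\ref{P:structure}, any $x$ algebraic over $F_0$ lies in $F_1R\subseteq F_0H_I$. Its columns therefore lie in $F_0$, and $W(x)$ is finite-dimensional by Lemma~\ref{L:rows}(b). Finally, the expression for $x$ given by Proposition~\ref{P:structure} involves only finitely many elements of $F_1$, and these are supported on a common lattice $\frac1N\ZZ^n$.
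\end{proof}

We can now describe the algebraic closure of the rational function field.

\begin{theorem}\label{T:main}
For any $n$ and any total group order on $\QQ^n$, a series $x\in H$ is algebraic over $K(t_1,\dots,t_n)$ if and only if it is automatic. In this case, $x$ is supported on $\frac1N\ZZ[p^{-1}]^n$ for some $N\geq1$.
\end{theorem}
\begin{proof}
Automatic series are algebraic by Lemma~\ref{L:rows}(a). Conversely, the field $F_0=\calA\cap G$ is $S$-stable. It is henselian because it is algebraically closed in $G$. By Lemma~\ref{L:truncation}, Proposition~\ref{P:relative} applies to $F_0$. So if $x$ is algebraic over $E$, then its support is as claimed, $W(x)$ is finite-dimensional, and its columns lie in $\calA$. By Lemma~\ref{L:rank}(b) the columns have a finite basis $a_j$, and then $A(x)=\sum_jA(a_j)$ is finite-dimensional by Lemma~\ref{L:ore}(b).
\end{proof}

We turn next to fields of formal power series.

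\begin{theorem}\label{T:local}
Suppose that the order is induced by an injective homomorphism $\QQ^n\to\RR$, and that $v(t_i)>0$ for all $i$. Let $k$ be a subfield of $K$ over which $K$ is algebraic, and put $F_k=\Frac k\llbracket t_1,\dots,t_n\rrbracket$. Then $x\in H$ is algebraic over $F_k$ if and only if $W(x)$ is finite-dimensional and every column of $x$ is algebraic over $F_k$.

For $n=1$, an element of $K((t))$ is algebraic over $k((t))$ if and only if it lies in $k'^{\,1/p^j}((t))$ for some finite extension $k'$ of $k$ and some $j\geq 0$.
\end{theorem}
\begin{proof}
The condition is sufficient by Lemma~\ref{L:rows}(a). Let $F'$ be the directed union of the fields $F_{k''}$, where $k''=k'^{\,1/p^j}$ with $k'/k$ finite. Then $F'$ is algebraic over $F_k$, it is $S$-stable, and $E\subseteq F'\subseteq G$. Let $F_0$ be the algebraic closure of $F'$ in $G$. It is henselian, and it is $S$-stable by Lemma~\ref{L:ore}(a). As the order is archimedean, any truncation of an element of $G$ is a Laurent polynomial. So Proposition~\ref{P:relative} applies to $F_0$ and gives necessity.

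For $n=1$, the field $F'$ is a union of complete fields, so it is already henselian and we may take $F_0=F'$. An element of $F$ is one of its own columns, which gives the last assertion.
\end{proof}

\begin{remark}
For $n=1$ and $k=K$, the criterion is simply that $W(x)$ be finite-dimensional; this is a form of \cite[Theorem~10.6]{k17}. For imperfect $k$, only necessary conditions are given in \cite[Corollary~11.3]{k17}, and Theorem~\ref{T:local} completes that classification. The case of integral exponents was treated by Cutkosky and Kashcheyeva \cite{cutkosky-kashcheyeva}.
\end{remark}

\begin{remark}\label{R:nonarch}
The archimedean hypothesis cannot be dropped. Order $\QQ^2$ so that $v(t_2)>Nv(t_1)>0$ for all $N\geq 1$, and let $a\in K\llbracket t_1\rrbracket$ be transcendental over $K(t_1)$. Then $x=\Theta(a/t_2)$ is algebraic over $F_K$. Its columns include $t_2^{-1}$ times every column of $a^{1/p^i}$ for every $i\geq1$. These span an infinite-dimensional space, and hence so do the rows of $x$. For any order, however, Proposition~\ref{P:structure} describes the algebraic closures of $G$ and of $F$: take for $F_1$ the field obtained by adjoining all $t^\gamma$.
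\end{remark}

\section{Corollaries}

We first remove the remaining hypotheses on the coefficients and the exponents.

\begin{cor}
Let $k$ be any field of characteristic $p$, with algebraic closure $K$, and let $\Gamma\neq0$ be any totally ordered abelian group. A series $x\in k((t^\Gamma))$ is algebraic over $k(t^\gamma:\gamma\in\Gamma)$ if and only if the following holds: for some linearly independent $\gamma_1,\dots,\gamma_n\in\Gamma$, the support of $x$ lies in their $\QQ$-span, and $x$ is automatic over $K$ in the variables $t_i=t^{\gamma_i}$.
\end{cor}
\begin{proof}
An algebraic $x$ is algebraic over $K(t^\gamma:\gamma\in\Lambda)$ for some nonzero finitely generated subgroup $\Lambda$. Since $K((t^{\Lambda\otimes\QQ}))$ is algebraically closed, it contains $x$. Take a basis of $\Lambda$ and apply Theorem~\ref{T:main}. The converse also follows from that theorem.
\end{proof}

\begin{defn}
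A subset of $\QQ^n$ is \emph{well-partially-ordered} if every infinite sequence in it has an infinite subsequence that is nondecreasing in each coordinate. Write an element of $\ZZ[p^{-1}]_{\ge0}^n$ as a word over $\Sigma\cup\{.\}$ by aligning the base-$p$ expansions of its coordinates. A function from $\ZZ[p^{-1}]_{\ge0}^n$ to a finite set is \emph{$p$-automatic} if a finite automaton computes it from this word. It makes no difference in which direction the word is read, or whether leading and trailing zeros are allowed \cite[Chapters~4 and~5]{allouche-shallit}.
\end{defn}

The following is the extension to several variables conjectured in \cite[\S 8.2]{k06}.

\begin{cor}\label{C:conjecture}
Let $q$ be a power of $p$, and let $x=\sum_{\gamma\in\QQ^n}x_\gamma t^\gamma$ be a series over $\FF_q$ with well-partially-ordered support $U$. Then $x$ is algebraic over $\FF_q(t_1,\dots,t_n)$ if and only if the following conditions hold.
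\begin{enumerate}
\item[(a)] There are $a\in\ZZ_{>0}$ and $b\in\ZZ^n$ with $aU+b\subseteq\ZZ[p^{-1}]_{\ge0}^n$.
\item[(b)] For some (and then every) such $a,b$, the function $\gamma\mapsto x_{(\gamma-b)/a}$ is $p$-automatic.
\end{enumerate}
\end{cor}
\begin{proof}
Take $K=\overline{\FF}_p$ and the lexicographic order. The series with well-partially-ordered support form a subring of $H$, and their coordinates are bounded below. So algebraicity implies (a) by Theorem~\ref{T:main}. Passing from $x$ to $\sum x_\gamma t^{a\gamma+b}$ does not affect algebraicity. We may thus assume $U\subseteq\ZZ[p^{-1}]^n_{\ge0}$, and it remains to show that $x$ is automatic if and only if $\gamma\mapsto x_\gamma$ is $p$-automatic. Put $\nu=[\FF_q:\FF_p]$.

If $x$ is automatic, we may take the $a_j$ and $z_j$ in \eqref{eq:digits} to have coefficients in $\FF_q$. The elements of $A(x)$ and of $W(x)$ with coefficients in $\FF_q$ form finite sets, stable under the $S_r$ and the $D_r$ respectively. So \eqref{eq:digits} expresses $x_{m+\phi}$ in terms of finitely many finite-state functions of the digits of $m$ and of $\phi$, together with $k$ and $l$ modulo $\nu$.

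Conversely, take an automaton reading from left to right. A nonzero $\row_m(x^{p^k})$ is determined by $k \bmod \nu$ and by the state reached on reading $m/p^k$, written with $k$ digits after the radix point. So $W(x)$ is spanned by a finite set. Similarly, with an automaton reading from right to left, a nonzero $\col_\phi(x^{1/p^k})$ is determined by $k\bmod\nu$ and by the state reached on reading $p^k\phi$, written with $k$ digits before the radix point. So $A(x)$ is finite-dimensional too.
\end{proof}

The next statement extends the theorems of Furstenberg and Deligne \cite{deligne} on diagonals, as well as the statement over $K(t)$ in \cite[Corollary~11.9]{k17}.

\begin{cor}
If $x,y\in H$ are algebraic over $E$, then so is $x\odot y$. If moreover $(1,\dots,1)>0$, then the diagonal $\sum_{i\in\QQ}x_{(i,\dots,i)}t^i$ is algebraic over $K(t)$.
\end{cor}
\begin{proof}
Taking rows, columns and $p$-th powers commutes with $\odot$. So $A(x\odot y)$ lies in the span of $A(x)\odot A(y)$, and likewise for $W$. In the same way, the two spaces attached to the diagonal of $x$ lie in the images of $A(x)$ and $W(x)$ under the diagonal map. Now apply Theorem~\ref{T:main}.
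\end{proof}

\section{Dimension bounds in one variable}

We now bound the size of the representation \eqref{eq:digits}. From here on $n=1$, so that $F=K((t))$, except in Example~\ref{exa:no uniform}.

\begin{defn}\label{D:KG}
We use the Katz--Gabber theorem \cite[Theorem~1.4.1]{katz} in the following form. For every finite Galois extension $\tilde L$ of $F$, there is a unique connected Galois cover $\tilde Y\to\PP^1$ which is \'etale over $t\neq0,\infty$, at most tamely ramified over $\infty$, and totally ramified over $0$ with completed function field $\tilde L$. In particular, its group is $\Gal(\tilde L/F)$.

Let $L\subset H$ be a finite extension of $F$, with maximal separable subextension $L_s$, and let $\tilde L$ be the Galois closure of $L_s$. We call $Y=\tilde Y/\Gal(\tilde L/L_s)$ the \emph{Katz--Gabber curve} of $L$, and we write $g_L$ for its genus. If $L_s/F$ has degree $e_s$ and different exponent $\delta$, then the Riemann--Hurwitz formula gives $2g_L-2\le-2e_s+\delta+(e_s-1)$, that is,
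\begin{equation}\label{eq:KG genus}
g_L\le(\delta-e_s+1)/2 .
\end{equation}
\end{defn}

\begin{lemma}\label{L:good basis}
Let $L\subset H$ have degree $e$ over $F$. Then $L$ has an $F$-basis $y_0=1,y_1,\dots,y_{e-1}$ such that, for $j\geq1$, the series $y_j$ is supported on $[-k_j,0)$, where the $k_j$ are positive integers with sum $g_L+e-1$.
\end{lemma}
\begin{proof}
Let $\tilde R\subset\tilde L\subset H$ be the ring of functions on $\tilde Y$ that are regular away from the point over $0$. We first show that its elements are supported on $(-\infty,0]$. The quotient of $\tilde Y$ by the wild inertia group is a tame cyclic cover branched only over $0$ and $\infty$. So its function field is $K(t^{1/a})$ for some $a$. The cover of this quotient by $\tilde Y$ has a $p$-group as its group and is \'etale over $t\neq0$, including over $\infty$. By Artin--Schreier theory for affine schemes, $\tilde R$ is obtained from $K[t^{-1/a}]$ by repeatedly adjoining a root of $y^p-y=f$, with $f$ in the ring already constructed. If $f$ is supported on $(-\infty,0]$, then so is $y$, since $y\in\Theta(f_{<0})+K$.

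Let $P$ be the point of $Y$ over $0$, and let $R\subseteq\tilde R$ be the ring of functions on $Y$ regular away from $P$. If $[L:L_s]=p^k$, then $L=L_s^{1/p^k}$, so $R^{1/p^k}\subset L$. The numbers $-e\,v(y)$, for nonzero $y\in R^{1/p^k}$, form the Weierstrass semigroup of $P$. This semigroup has $g_L$ gaps and contains $e$.

For $1\le j<e$, let $m_j$ be its least element congruent to $j$ modulo $e$. Counting gaps by residue class gives $\sum_j\lfloor m_j/e\rfloor=g_L$. Choose $y_j\in R^{1/p^k}$ with $v(y_j)=-m_j/e$ and with constant term zero, and put $k_j=\lceil m_j/e\rceil$. The valuations of $y_0,\dots,y_{e-1}$ are distinct modulo $\ZZ$, so these elements form a basis.
\end{proof}

\begin{defn}
Let $L$ be a finite separable extension of $K(t)$ or of $F$. There are unique maps $s_0,\dots,s_{p-1}\colon L\to L$ with $f=\sum_rt^rs_r(f)^p$; on $F$ these are the $S_r$. If $L$ is the function field of a smooth projective curve, they are related to the Cartier operator $\calC$ by
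\[
s_r(f)\frac{dt}t=\calC\Bigl(t^{-r}f\frac{dt}t\Bigr),\qquad s_{p-1}(f)\,dt=\calC(f\,dt).
\]
Recall that $\calC(f^p\omega)=f\,\calC(\omega)$ and that $\calC$ preserves regularity at each point. Hence $\calC$ maps $H^0(\Omega(pD))$ into $H^0(\Omega(D))$ for any divisor $D$.

For $x$ algebraic over $K(t)$, let $C$ be the smooth projective curve with function field $K(t,x)$. The \emph{degree} $d$ and the \emph{height} $h$ of $x$ are the degrees of $t$ and of $x$ as functions on $C$, and its \emph{genus} $g$ is that of $C$. For nonconstant $x$, Castelnuovo's inequality gives $g\le(d-1)(h-1)$.
\end{defn}

\begin{theorem}\label{T:bounds}
Let $x\in K((t^\QQ))$ be algebraic over $F$. Put $L=F(x)$, $e=[L:F]$ and $w=e+g_L$.
\begin{enumerate}
\item[(a)] We have $\dim W(x)\le w$.
\item[(b)] If $x$ is algebraic over $K(t)$, of degree $d$, height $h$ and genus $g$, then $w\le g+(3d-1)/2$ and
\[
\dim A(x)\le e(h+g+2d-1)+d(w-1).
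\]
\end{enumerate}
In particular, in (b) both dimensions are at most $d(h+2g+4d)$, and at most $4d^2h$ if $x\notin K$.
\end{theorem}
\begin{proof}
Take $y_j$ and $k_j$ as in Lemma~\ref{L:good basis}, and put $k_0=0$. Let $W$ be spanned by $1$ and the $\row_{-i}(y_j)$ with $1\le i\le k_j$. Then $\dim W\le w$ and $L\subseteq FW$, so $W(x)\subseteq W$. This proves (a).

For (b), let $p^k$ be the inseparable degree of $K(t,x)$ over $K(t)$, and put $x_s=x^{p^k}$. Then $K(t,x_s)=K(t,x)^{p^k}$. So $x_s$ is separable of degree $d_s=d/p^k$, height $h$ and genus $g$. Moreover $L_s=F(x_s)$ has degree $e_s=e/p^k\le d_s$. The Riemann--Hurwitz formula for the curve of $x_s$ gives $\delta\le2g-2+2d_s$. By \eqref{eq:KG genus},
\[
w\le g+d_s+e_s(p^k-\tfrac12)-\tfrac12\le g+d_s(p^k+\tfrac12)-\tfrac12\le g+\tfrac{3d-1}{2}.
\]

We have $A(x)\subseteq A(x_s)$, and the asserted bound for $x_s$ is no larger than that for $x$. So we may assume that $x$ is separable. Following Speyer and Bridy, consider on $C$ the divisor $D=(x)_\infty+(t)_0+(t)_\infty$ and the spaces
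\[
V_i=\{f\in K(t,x): f\,dt/t\in H^0(C,\Omega(D+i(t)_0))\}\qquad(i\ge0).
\]
By Riemann--Roch, $\dim V_i=h+g+2d-1+id$. The form $dt/t$ has only simple poles, located at zeros and poles of $t$, so $x\in V_0$. The space $V_0$ is stable under the $s_r$, because $D+(p-1)(t)_0\le pD$. By iteration, for each $l\geq0$ we can write
\[
x^{1/p^l}=\sum_{u=0}^{p^l-1}t^{u/p^l}f_u,\qquad f_u\in V_0 .
\]
Hence $A(x)$ lies in the span of the $\col_\psi(f)$ with $f\in V_0$ and $-1<\psi<1$.

Let $c_j\colon L\to F$ be the coordinate functionals of the basis $y_j$. By $F$-linearity,
\[
\col_\psi(f)=\sum_jc_j\bigl(\col_\psi(y_j)\,f\bigr).
\]
Since $y_j$ is supported on $[-k_j,0]$, the series $\col_\psi(y_j)$ is a linear combination of $1,t^{-1},\dots,t^{-k_j}$. So $\col_\psi(y_j)f\in V_{k_j}$, and $A(x)\subseteq\sum_jc_j(V_{k_j})$. Therefore
\[
\dim A(x)\le\sum_{j=0}^{e-1}(h+g+2d-1+k_jd)=e(h+g+2d-1)+d(w-1).
\]
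The right side is at most $d(h+2g+(7d-5)/2)$, and the last assertions follow from Castelnuovo's inequality.
\end{proof}

\section{Optimality of the bounds}

We conclude with lower bounds. We will twice use the Moore determinant: if $x$ is separable of degree $d$ over a field of characteristic $p$, and its conjugates are linearly independent over $\FF_p$, then $x,x^p,\dots,x^{p^{d-1}}$ are linearly independent over that field.

\begin{prop}\label{P:sharp W}
For every power $q>1$ of $p$, there is an algebraic series $x$ with $d=e=q$ and $g=g_L=p(q-1)/2$ such that $\dim W(x)=w=g+d$.
\end{prop}
\begin{proof}
Put $\mu=p+1$ and $y=\sum_{k\geq1}t^{-\mu/q^k}$, so that $y^q-y=t^{-\mu}$. This equation defines the Katz--Gabber curve of $L=F(y)$, which has genus $(q-1)(\mu-1)/2$. Let $x$ generate a normal basis of $K(t,y)$ over $K(t)$. The $x^{p^k}$ span $L$ over $F$, so $W(x)$ contains the rows of every element of $L$.

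For $1\le j<q$, put $k_j=\lceil\mu j/q\rceil\leq\mu$. Pairing $j$ with $q-j$ gives $1+\sum_jk_j=q+p(q-1)/2=w$. So it suffices to show that $1$ and the $\row_{-i}(y^j)$, for $1\le i\le k_j$, are nonzero and have disjoint supports.

Write $j=\sum_bj_bp^b$ in base $p$, and expand $y^j=\prod_b(y^{p^b})^{j_b}$. The exponents that arise are
\[
-\mu\sum_{b,k}j_{b,k}\,p^bq^{-k},\qquad j_{b,k}\geq0,\quad\sum_{k\geq1}j_{b,k}=j_b .
\]
The sums here are base-$p$ expansions, so there is no cancellation, and the multinomial coefficients are nonzero. Thus these exponents form the support of $y^j$.

Let $J=\lfloor pj/q\rfloor$ be the digit of $j$ at $q/p$. For $0\le l\le J$, the support contains negative numbers $-\mu l/p-\epsilon$ with $\epsilon\geq0$ arbitrarily small, and these lie in $(-l-1,-l)$. So $\row_{-i}(y^j)\ne0$ for $1\le i\le J+1$. The row with $i=k_j$ contains the leading term, and $k_j\le\lceil\mu(J+1)/p\rceil=J+2$. So all the rows in question are nonzero.

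Finally, the ring homomorphism $\ZZ[p^{-1}]\to\ZZ/\mu(q-1)\ZZ$ sends $\mu/q^k$ to $\mu$. It therefore sends every exponent of $\row_{-i}(y^j)$ to $i-\mu j$. These classes are distinct for $1\le i\le\mu$ and $1\le j<q$. The zero class arises only from $(i,j)=(\mu,1)$, which is excluded because $k_1\le2<\mu$.
\end{proof}

For $A(x)$ we use the \emph{$p$-rank} $\rho_X\le g_X$ of a curve $X$, which is the dimension of $\bigcap_k\calC^kH^0(X,\Omega)$. The Deuring--Shafarevich formula (see \cite{crew}) states that for a Galois cover $X'\to X$ whose group is a $p$-group of order $N$,
\[
\rho_{X'}-1=N(\rho_X-1)+\sum_{P\in X'}(e_P-1),
\]
where $e_P$ is the ramification index.

\begin{theorem}\label{T:sharp A}
Let $q>2$ and $h>1$ be powers of $p$. There is an algebraic series $x$, supported on $\ZZ[p^{-1}]_{\geq0}$, of degree $d=q+1$, height $h$ and genus $g=(d-1)(h-1)$, such that $e=w=q$ and
\[
\dim A(x)\ge e(h+g-1)=d(d-1)(h-1).
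\]
This differs from the upper bound in Theorem~\ref{T:bounds}(b) by less than $3d^2$.
\end{theorem}
\begin{proof}
Put
\[
f(U)=U^q-U-U^{-1},\qquad s=\frac1{t-t^h},\qquad y=\sum_{k\geq1}t^{-1/q^k},
\]
so that $y^q-y=1/t$. The solutions of $f(U)=s$ are the roots of $\Pi(U)=U^{q+1}-U^2-sU-1$. One root $u_\infty$ has valuation $1$, and the other $q$ have valuation $-1/q$. Let $u$ be one of the latter. Choose $b\in K^\times$ with $f(b)\notin\{0,1,-1\}$, and put $x=1/(u-b)$. Let $C,Y,Z$ be the curves with function fields $K(t,u)$, $K(y)$, $K(y,u)$.

\emph{Step 1: the local extension.} We have $[F(u):F]\le q$. Also $u^q-u-1/t$ is an element of $F(u)$ of nonnegative valuation, so $u-y\in F(u)$ by Hensel's lemma. Hence $L=F(x)=F(y)$, which is Galois over $F$ with group $\FF_q$ acting by $y\mapsto y+c$. Its Katz--Gabber curve is the rational curve $Y$, so $e=w=q$. Since $x\in F(y)$ and $v(x)>0$, the support of $x$ is as claimed. Let $u_c$ be the image of $u$ under $y\mapsto y+c$. The roots of $\Pi$ are $u_\infty$ and the $u_c$, with $u_0=u$.

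\emph{Step 2: the Galois group of $\Pi$ over $K(Y)$ is the full symmetric group.} The map $f$ has degree $d$, and $f'=U^{-2}-1$. So it is branched at most over $\pm1$ and $\infty$. Over $\infty$, its ramification indices are $q$ and $1$, so its monodromy group is doubly transitive. From $f+1=(U-1)^q-(U-1)^2/U$, we see that the fiber over $-1$ has one point of index $2$. Its other points are unramified, because $f(-1)=1\neq-1$ for odd $p$. So inertia over $-1$ is generated by a transposition, and the monodromy group is the symmetric group. Now $K(Y)/K(s)$ is separable and unramified over $s=-1$. The Galois group of $\Pi$ over the Galois closure of this extension is thus a normal subgroup containing a transposition, which proves the claim.

In particular $x$ has degree $d$, and $Z\to C$ is Galois with group $\FF_q$. The cover $C\to\PP^1_u$ is given by $t-t^h=1/f(u)$, where $1/f$ has $d$ simple poles. It is Galois of degree $h$, totally ramified at these poles and unramified elsewhere. So $x$ has height $h$, and the Deuring--Shafarevich formula gives $\rho_C=(d-1)(h-1)$. By Castelnuovo's inequality $g=\rho_C$. A second application of the formula gives
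\begin{equation}\label{eq:prank}
\rho_Z\ge q(g-1)+1 .
\end{equation}

Let $T$ be the set of poles of $x$ on $Z$. They lie over the $h$ distinct roots of $t-t^h=1/f(b)$. By the choice of $b$, these roots are nonzero and $Z\to\PP^1_s$ is unramified over $f(b)$. So $T$ consists of $qh$ simple poles, at which $dt$ does not vanish. Each fiber of $Z\to Y$ that meets $T$ has $d$ points, exactly one of which is in $T$. Put
\[
V=\{\xi\in K(Z):\xi\,dt\in H^0(Z,\Omega(T))\},
\]
and let $\tau\colon K(Z)\to F$ be the restriction of $\Tr_{L/F}$. The map $\tau$ is $E$-linear and satisfies $\tau\circ s_r=S_r\circ\tau$.

\emph{Step 3: $\tau$ is injective on $V$.} Write $\xi\in K(Z)$ as $\Xi(y,u)$ with $\Xi\in K(y)[U]$. Then $\tau(\xi)=\sum_c\Xi(y+c,u_c)$. Suppose that this vanishes. Applying the transposition of $u_0$ and $u_\infty$ from Step 2, and subtracting, gives $\Xi(y,u_0)=\Xi(y,u_\infty)$. So $\xi$ is fixed by the stabilizers of two different roots. These generate the symmetric group, so $\xi\in K(Y)$.

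If also $\xi\in V$, then $\xi\,dt$ is regular at some point of each of the unramified fibers of $Z\to Y$ that meet $T$. As it comes from $Y$, it is regular on the whole fiber, and hence on all of $Z$. Its trace to $Y$ is then a regular form on $\PP^1$, so it vanishes. This trace is $\xi\,dt$ multiplied by the degree $q+1$, so $\xi=0$.

\emph{Step 4: $\tau(V)\subseteq K[t]A(x)$.} Let $N=\{\xi\in K(Z):\tau(\xi)\in K[t]A(x)\}$. Since $K[t]A(x)$ is $S$-stable, $N$ is a $K[t]$-module stable under the $s_r$.

Write $x=\sum_{j<q}c_jy^j$ with $c_j\in F$. The series $1,ty,\dots,ty^{q-1}$ lie in $H_I$ and are linearly independent. By Lemma~\ref{L:rank}(a), all $c_j$ lie in $K[t]A(x)$. Since $\Tr_{L/F}(y^i)\in K[t^{-1}]$ for all $i\geq 0$, there is $l_0$ such that
\begin{equation}\label{eq:in N}
t^lxy^i\in N\qquad(l\ge l_0,\ 0\le i<q).
\end{equation}

The space $EN$ is stable under the $s_r$, and hence under $p$-th powers by Lemma~\ref{L:frobenius}. It contains $xK(Y)$. As $K(Y)$ is separable over $E$, it therefore contains $x^{p^k}K(Y)$ for all $k$. The conjugates of $x$ over $K(Y)$ are linearly independent over $\FF_p$. Indeed, applying transpositions shows that all coefficients in a relation are equal, while the sum of the conjugates is $-\Pi'(b)/\Pi(b)$ and $\Pi'(b)=b^q-2b-s\neq0$. By the Moore determinant, $EN=K(Z)$.

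Let $Z^\circ$ be the affine curve $t\ne\infty$, and let $N^\circ$ be the set of $\xi$ for which $\xi\,dt$ is regular on $Z^\circ$. This is a finitely generated $K[t]$-module, so $cN^\circ\subseteq N$ for some nonzero $c\in K[t]$. We now use an argument familiar from the theory of Cartier modules \cite{blickle-bockle}. The set $s_{p-1}^k(cN^\circ)$ is an $\mathcal{O}(Z^\circ)$-submodule of $N^\circ$ contained in $N$, and its formation commutes with localization. For a local parameter $\pi$ we have $\calC^k(\pi^{p^k-1}d\pi)=d\pi$. So this submodule equals $N^\circ$ once $p^k$ exceeds the order of every zero of $c$. Thus $N^\circ\subseteq N$.

Enlarge $l_0$ so that the functions $t^ly^i$ in \eqref{eq:in N} are regular on $Z^\circ$. On $T$, the function $t$ is invertible, $y$ separates points, and $y^q=y+1/t$. So these functions span all $K$-valued functions on $T$. Any $\xi\in V$ can therefore be moved into $N^\circ$ by subtracting a linear combination of the elements \eqref{eq:in N}. Hence $V\subseteq N$.

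\emph{Step 5: conclusion.} For $a\in A(x)$ and $0\le j<p^k$, we have $S_{p-1}^k(t^ja)=S_{r_{k-1}}\cdots S_{r_0}a\in A(x)$, where $\sum_i r_ip^i=p^k-1-j$. By Step 4, it follows that $\tau(s_{p-1}^kV)\subseteq A(x)$ for large $k$.

The Cartier operator preserves $H^0(Z,\Omega(T))$. It acts on the residues at $T$ by taking $p$-th roots, so it is bijective on the quotient by $H^0(Z,\Omega)$, which has dimension $qh-1$. Hence $s_{p-1}^kV$ is a subspace of $V$ of dimension at least $\rho_Z+qh-1$. By Step 3 and \eqref{eq:prank},
\[
\dim A(x)\ge q(g-1)+qh=q(h+g-1).
\]
The upper bound of Theorem~\ref{T:bounds}(b) exceeds this by $(q+1)(3q-1)<3d^2$.
\end{proof}

Taking $h=p$ and letting $q$ grow, we see that for each fixed $p$, the dimension of $A(x)$ can grow quadratically in $h+d+g$. So the degree of the polynomial bound in Theorem~\ref{T:bounds} cannot be lowered. In several variables, no bound depending only on the minimal polynomial exists.

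\begin{example}\label{exa:no uniform}
Let $n=2$, let $f=t_2^{-1}(1-t_1)^{-1}$, and let $x$ be a root of $x^p-x=f$. Order $\QQ^2$ by $\gamma\mapsto\gamma_1+\alpha\gamma_2$, where $\alpha$ is irrational and $p^k-1<\alpha<p^k$. Then $f_{<0}=t_2^{-1}(1+t_1+\dots+t_1^{p^k-1})$ and $x\in\Theta(f_{<0})+F$. For $1\le i\le k$, the column of $x$ at $(0,1-p^{-i})$ is
\[
t_2^{-1}\bigl(1+t_1+\dots+t_1^{p^{k-i}-1}\bigr).
\]
These columns are linearly independent. So $A(x)$ and $W(x)$ both have dimension at least $k$, although the equation does not depend on $k$.
\end{example}

\end{document}
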